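\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stability of Transonic Conical Shocks]
{A Short Proof of the Stability of Transonic Conical Shocks in Steady Potential Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L67, 35R35, 35B35, 76H05}

\begin{abstract}
Chen and Fang proved that, at large Mach number, the transonic shock attached to a circular cone in steady potential flow is conditionally stable under axisymmetric perturbations of the cone and of the incoming flow. We give a short proof of their theorem, in the same spaces and with constants independent of the Mach number, under slightly weaker hypotheses.

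The linear problem is reduced to a Dirichlet problem for one velocity component. A single integration by parts gives its weighted $L^q$ estimate, so neither spectral analysis nor the theory of elliptic problems in conical domains is needed. The shock and the cone are straightened by a displacement parallel to the axis, and the flow and the shock are then found together by one contraction mapping.
\end{abstract}
\maketitle

\section{Introduction}

We consider the steady axisymmetric potential flow of a polytropic gas past a cone in $\R^3$. Let $x$ be the coordinate along the axis and $y$ the distance from it. The velocity $U=(u,v)$ satisfies
\begin{equation}\label{eq}
\p_x(\rho u)+\p_y(\rho v)+\frac{\rho v}{y}=0,\qquad \p_xv-\p_yu=0 .
\end{equation}
We take the pressure to be $\rho^\gamma/\gamma$ and scale the unperturbed incoming velocity to $U_\infty=(1,0)$. If $M_\infty$ is its Mach number, Bernoulli's law gives the sound speed $c$ and the density $\rho=\rho(U)$ as
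\begin{equation}\label{bern}
c^2=\rho^{\gamma-1}=\nu+\frac{\gamma-1}{2}\big(1-|U|^2\big),\qquad \nu:=M_\infty^{-2}.
\end{equation}
The small parameter of the problem is the incoming density
\[
\mu:=\rho(U_\infty)=\nu^{\frac1{\gamma-1}} .
\]

A straight cone that is not too blunt supports two attached self-similar shocks, a weak one and a strong one (Courant--Friedrichs \cite{CoF}). For the stability of shocks with supersonic flow behind them, see Lien--Liu \cite{LL}, Chen--Xin--Yin \cite{CXY}, Li--Witt--Yin \cite{LWY}, and Chen--Kuang--Zhang \cite{CKZ}. The strong shock is transonic. Its conditional stability for large $M_\infty$ was established in Chen--Fang \cite{CF}, and this is the theorem that we reprove. Related results for potential flow are due to Xu--Yin \cite{XY1,XY2}, who also proved an instability result for the Euler system \cite{XY3}. The survey of Chen--Feldman \cite{CFe} covers the corresponding problems for wedges.

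The proof in \cite{CF} reduces the linearized system to a Dirichlet problem and a singular Neumann problem in a sector. These are solved by the Maz'ya--Plamenevski\u{\i} theory \cite{MP}, after a Fourier transform and a spectral analysis based on the Hartman--Wintner criterion \cite{HW}. The nonlinear problem is then solved by two nested iterations. Our proof replaces these steps by means of two observations.

First, the linearized boundary conditions prescribe the same quantity, $u-(x/y)v$, on the cone and on the shock. By the linearized equations, this quantity satisfies the axisymmetric Poisson equation in five dimensions. In the variable $t=\ln r$ that equation has no zeroth-order term, and its drift is skew-symmetric. It is therefore coercive in exactly the weighted space that the theorem requires. The other velocity component is obtained by one integration along rays.

Second, both boundaries can be straightened without changing $y$. The singular term $v/y$ is then left unchanged, and the function describing the cone is never composed with the unknown shock. One Lipschitz estimate gives existence, uniqueness, and stability. The coordinates of \cite{CF} enter only at the end.

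Apart from the Sobolev and Poincar\'e inequalities, the Lax--Milgram lemma, and the contraction principle, we use only the Calder\'on--Zygmund estimate for the Laplacian on $\R^2$.

Several ingredients are not new. The function spaces, the first-order formulation, the use of Hardy's inequality, and the idea of treating the subsonic flow as a perturbation of a gas at rest come from \cite{CF}. The closest precursor of our first observation is also there: after the Fourier transform, Chen and Fang differentiate in the angle to obtain Dirichlet conditions for an ordinary differential equation. The link between axisymmetric flow and harmonic functions in five dimensions is classical; see Weinstein \cite{We}. Scalar equations for suitably chosen derivatives are used in conical domains, with barriers, by Schrecker \cite{Sch}. Testing with a power of the solution and interpolating linearly between two boundaries are standard devices.

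Section 2 gives uniform bounds for the self-similar solution, and Section 3 states the problem and the main theorem. The linear problem is solved in Section 4. The iteration mapping is defined in Section 5 and shown to be a contraction in Section 6. In Section 7 we transfer the estimates to the coordinates of \cite{CF}.

Throughout, $q>2$, $1<\gamma\le2$, and $b>0$ are fixed, and $C$ denotes positive constants that depend only on $q,\gamma,b$. We assume $0<\nu\le\nu_0\le1$, where $\nu_0=\nu_0(q,\gamma,b)$ is decreased finitely many times.

\section{The Self-Similar Transonic Shock at Large Mach Number}

Let the shock be $x=\tau y$, and let the velocity $\bar U=(\bar u,\bar v)$ just behind it have slope $\bar v/\bar u=b$. The Rankine--Hugoniot conditions $[\rho u]=\tau[\rho v]$ and $-[v]=\tau[u]$ become
\begin{equation}\label{polar}
\bar U=\frac{\tau}{b+\tau}\,(1,b),\qquad
\mu=\rho(\bar U)\,\frac{\tau(1-b\tau)}{b+\tau}.
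\end{equation}
The last expression vanishes at $\tau=0$. On a fixed interval $[0,\tau_*]$, its $\tau$-derivative lies in $[1/C,C]$, uniformly in $\nu$. Hence, for small $\nu$, there is exactly one root $\tau$ in this interval, and
\begin{equation}\label{tau}
\mu/C\le\tau\le C\mu .
\end{equation}
This root gives the strong shock. It is the branch selected in \cite[\S2]{CF}, and the only one considered here.

Behind the shock, $U=U_0(\sigma)$ with $\sigma=x/y$, and \eqref{eq} becomes
\begin{equation}\label{ode}
u'=-\frac v\Theta,\qquad v'=\frac{\sigma v}\Theta,\qquad U_0(\tau)=\bar U,
\end{equation}
where $\Theta=1+\sigma^2-N^2/c^2$ and $N=u-\sigma v$. The cone is $x=\kappa y$, where $\kappa$ is the first zero of $N$.

\begin{lemma}\label{lem:bg}
The zero $\kappa$ exists and satisfies $\tau+1/C\le\kappa\le1/b$. Moreover,
\[
|U_0|+|U_0'|+|U_0''|\le C\mu\qquad\text{on }[\tau,\kappa].
\]
\end{lemma}

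\begin{proof}
As long as $N>0$ and $\Theta>0$, the component $v$ increases, while $|U|$ decreases because $(|U|^2/2)'=-vN/\Theta$. Thus
\[
b\bar u\le v\le|U|\le\sqrt{1+b^2}\,\bar u\le C\mu .
\]
Since $N^2\le(1+\sigma^2)|U|^2$, we get $\Theta\ge(1+\sigma^2)/2$. The solution therefore continues until $N$ vanishes, and
\[
-N'=v\Big(1+\frac{1+\sigma^2}{\Theta}\Big)\in\big[\,b\bar u,\ 3\sqrt{1+b^2}\,\bar u\,\big].
\]
As $N(\tau)=(1-b\tau)\bar u$, it follows that
\[
\frac{1-b\tau}{3\sqrt{1+b^2}}\le\kappa-\tau\le\frac{1-b\tau}{b}.
\]
The bounds on $U_0'$ and $U_0''$ follow from \eqref{ode}.
\end{proof}

Write $\kappa=\cot\omega_0$ and $\tau=\cot\omega_1$, and let $(r,\theta)$ be polar coordinates. We set
\[
\Omega=\{(\xi,\eta):\ \tau\eta<\xi<\kappa\eta\}=\{\omega_0<\theta<\omega_1\},\qquad \Gamma_j=\{\theta=\omega_j\},
\]
and regard $U_0$ as a function of $\sigma=\xi/\eta$ on $\Omega$. By Lemma \ref{lem:bg},
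\begin{equation}\label{bg}
\omega_1-\omega_0\ge1/C,\qquad r\le C\eta,\qquad
|U_0|+r|\nabla U_0|+r^2|\nabla^2U_0|\le C\mu\quad\text{in }\Omega .
\end{equation}
The function $s=(\sigma-\tau)/(\kappa-\tau)$ equals $1$ on $\Gamma_0$ and $0$ on $\Gamma_1$, and $r|\nabla s|\le C$.

\section{The Perturbed Problem and the Main Theorem}

\subsection{The free boundary problem}
The perturbed cone $y=\varphi(x)$ is given. So is the incoming velocity $U^-=(u^-,v^-)$, with density $\rho(U^-)$, on a sector
\[
\Omega_e=\{\omega_0-\delta_0<\theta<\omega_1+\delta_0\},\qquad 0<\delta_0<\omega_0 .
\]

\medskip
\noindent{\bf Problem I.} Find a shock $x=\phi(y)$, with $\phi\in C^1(\R_+)$ and $\phi(0)=0$, and a solution $U\in W^{1,q}_{\rm loc}(\overline{\Omega_\phi}\setminus\{0\})$ of \eqref{eq} in
\[
\Omega_\phi=\{y>0,\ \phi(y)<x<\varphi^{-1}(y)\}
\]
such that
\begin{align}
&[\rho u][u]+[\rho v][v]=0,\qquad -[v]=[u]\,\phi' &&\text{on }x=\phi(y),\label{RH}\\
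&v=\varphi'u&&\text{on }y=\varphi(x).\label{slip}
\end{align}
Brackets denote the difference between the values for $U$ and for $U^-$.

\medskip
Chen and Fang measure the solution after mapping $\Omega_\phi$ onto $\Omega$, and they use two maps $(x,y)\mapsto(\xi,\eta)$ for this purpose:
\begin{align}
\Pi_{\phi,\varphi}:&\qquad \xi-\tau\eta=x-\phi(y),\qquad \eta-\xi/\kappa=y-\varphi(x),\label{Pi1}\\
\Pi_{\psi,\varphi}:&\qquad \xi-\tau\eta=x-\psi(\eta),\qquad \eta-\xi/\kappa=y-\varphi(x).\label{Pi2}
\end{align}
Here $\psi$, with $\psi(0)=0$, describes the same shock in terms of $\eta$:
\begin{equation}\label{psi}
x=\psi(\eta),\qquad y=(1-\tau/\kappa)\eta+\varphi(x).
\end{equation}
We write $\dot\psi=d\psi/d\eta$. Their fixed boundary problem (Problem II in \cite{CF}) is Problem I written for the unknowns $U\circ\Pi_{\psi,\varphi}^{-1}$ and $\psi$.

\subsection{Weighted norms}
For a function on a plane domain, by default $\Omega$, we put
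\begin{gather*}
\|f\|_q=\Big(\int|f|^q\,\frac{dr}{r}\,d\theta\Big)^{1/q},\\
\|f\|_{1,q}=\|f\|_q+\|r\nabla f\|_q,\qquad \|f\|_*=\|f\|_q+\sup|f| .
\end{gather*}
On a half-line we use the same notation, with the measure $dr/r$. In the variables $t=\ln r$ and $\theta$, the first two are the usual $L^q$ and $W^{1,q}$ norms on the strip
\[
\Sigma=\R\times(\omega_0,\omega_1).
\]
They define the spaces $W^{0,q}_{(0)}$ and $W^{1,q}_{(0)}$ of \cite{CF}, and $\|\cdot\|_*$ is the norm used there for the shock slope. We need three elementary facts.

\begin{enumerate}
\item[(N1)] Since $q>2$, a function $f\in W^{1,q}_{(0)}(\Omega)$ is continuous up to $\Gamma_0$ and $\Gamma_1$, tends to $0$ as $r\to0$ and $r\to\infty$, and satisfies
\[
\|f\|_*+\|f|_{\Gamma_j}\|_*\le C\|f\|_{1,q}.
\]
In particular, $\|fg\|_{1,q}\le C\|f\|_{1,q}\|g\|_{1,q}$. The same bounds hold on $\R_+$.
\item[(N2)] A bi-Lipschitz change of variables that fixes the origin changes the three norms by bounded factors. If a function $f$ on $\R_+$ is regarded as a function of one Cartesian coordinate on the first quadrant, integration along rays shows that $\|f\|_q$ is multiplied by $(\pi/2)^{1/q}$.
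\item[(N3)] If $f$ is $C^1$ on $\R_+$ or on $\Omega$ and vanishes at the origin, then $\|f/r\|_*\le\|\nabla f\|_*$. Indeed, $|f(P)|/|P|\le\int_0^1|\nabla f(\lambda P)|\,d\lambda$, and the norm is invariant under dilations.
\end{enumerate}

\subsection{Statement of the theorem}

\begin{theorem}[Main theorem]\label{thm}
Let $q>2$, $1<\gamma\le2$, and $b>0$. There are positive constants $\nu_0$, $\alpha_0$, and $M$, depending only on $q,\gamma,b$, with the following property. Let $0<\nu\le\nu_0$ and $0<\eps\le\alpha_0\min\{\mu,\delta_0\}$. Suppose that $\varphi(0)=0$, that $\p_xU^-\in C^1(\Omega_e)$, and that
\begin{gather}
\|\varphi'-1/\kappa\|_{1,q}\le\eps,\label{H1}\\
\|U^--U_\infty\|_{1,q;\,\Omega_e}+\sup_{\Omega_e}\big(r|\p_xU^-|+r^2|\nabla\p_xU^-|\big)\le\eps .\label{H2}
\end{gather}
Then Problem {\rm I} has exactly one solution such that
\begin{equation}\label{E1}
\|U\circ\Pi_{\psi,\varphi}^{-1}-U_0\|_{1,q}\le M\eps,\qquad\|\dot\psi-\tau\|_*\le M\eps .
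\end{equation}
This solution satisfies, and is the only one that satisfies,
\begin{equation}\label{E2}
\|U\circ\Pi_{\phi,\varphi}^{-1}-U_0\|_{1,q}\le M\eps,\qquad\|\phi'-\tau\|_*\le M\eps .
\end{equation}
The shock is transonic, the density increases across it, and $\phi'(y)\to\tau$ as $y\to0$ and as $y\to\infty$.
\end{theorem}

\begin{rem}
The assertions about \eqref{E1} and \eqref{E2} are Theorems 3.1 and 3.2 of \cite{CF}, with $M_S=M$ and $\eps_0=\alpha_0\delta_0$. The condition $\eps\le\alpha_0\mu$ is their $\eps\ll\nu^{1/(\gamma-1)}$. Their smallness hypothesis on $U^-$ refers to its deviation from $U_\infty$, as in \eqref{H2}. We do not need their additional $C^2_{(0)}$ bound on $\varphi'-1/\kappa$.
\end{rem}

From now on we assume the hypotheses of Theorem \ref{thm}. The constant $\alpha_0\le1$ is decreased finitely many times, and no constant $C$ depends on it.

\section{Well-posedness of the Linear Problem at the State of Rest}

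For $V=(V_1,V_2)$ on $\Omega$, define
\[
\cL V=r\Big(\p_\xi V_1+\p_\eta V_2+\frac{V_2}{\eta},\ \ \p_\xi V_2-\p_\eta V_1\Big),
\qquad \cN V=V_1-\sigma V_2 .
\]
We prescribe boundary values as restrictions of functions defined on $\Omega$, so that no trace spaces are needed.

\begin{proposition}\label{prop:lin}
For $F=(F_1,F_2)\in W^{0,q}_{(0)}(\Omega)$ and $g_0,g_1\in W^{1,q}_{(0)}(\Omega)$, the problem
\begin{equation}\label{lin}
\cL V=F\ \text{ in }\Omega,\qquad \cN V=g_j\ \text{ on }\Gamma_j,\quad j=0,1,
\end{equation}
has a unique solution $V\in W^{1,q}_{(0)}(\Omega)$, and
\[
\|V\|_{1,q}\le C\big(\|F\|_q+\|g_0\|_{1,q}+\|g_1\|_{1,q}\big).
\]
\end{proposition}

We use the following form of the Calder\'on--Zygmund estimate. If $w,G_0,G_1,G_2\in L^q(\R^2)$ and $\Delta w=G_0+\p_1G_1+\p_2G_2$, then $w\in W^{1,q}(\R^2)$ and
\begin{equation}\label{CZ}
\|\nabla w\|_{L^q}\le C\Big(\|w\|_{L^q}+\sum_j\|G_j\|_{L^q}\Big).
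\end{equation}
This expresses the $L^q$ boundedness of $\p_i(1-\Delta)^{-1}$ and $\p_i\p_j(1-\Delta)^{-1}$; see \cite[Ch.~IV, \S3 and Ch.~V, \S3]{St}.

In the next lemma, all derivatives are taken in $(t,\theta)$, and $m=\sin^3\theta$. Note that $1/C\le m\le1$ on $\Sigma$.

\begin{lemma}\label{lem:scalar}
For $f_0$ and $f=(f_1,f_2)$ in $L^q(\Sigma)$, the equation
\begin{equation}\label{scalar}
\dv(m\nabla z)+3m\,\p_tz=f_0+\dv f
\end{equation}
has a unique solution $z\in W^{1,q}_0(\Sigma)$. It satisfies $\|z\|_{W^{1,q}}\le C\Lambda$, where $\Lambda=\|f_0\|_{L^q}+\|f\|_{L^q}$.
\end{lemma}

\begin{proof}
1. Let $z\in W_0^{1,q}(\Sigma)$ be a solution, and put $J=\int_\Sigma|z|^{q-2}|\nabla z|^2<\infty$. Poincar\'e's inequality in $\theta$, applied to $|z|^{q/2}$, gives $\|z\|_{L^q}^q\le CJ$.

Test \eqref{scalar} with $|z|^{q-2}z\in W_0^{1,q/(q-1)}(\Sigma)$. The drift term is $\frac3q\p_t(m|z|^q)$, and its integral vanishes. By H\"older's inequality,
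\[
J\le C\Lambda\Big(\|z\|_{L^q}^{q-1}+\|z\|_{L^q}^{(q-2)/2}J^{1/2}\Big)\le C\Lambda J^{1-1/q}.
\]
Hence $\|z\|_{L^q}\le CJ^{1/q}\le C\Lambda$. In particular, the solution is unique.

2. Let $f_0,f\in C_c^\infty(\Sigma)$. The bilinear form of \eqref{scalar} is coercive on $H^1_0(\Sigma)$, again by Poincar\'e's inequality and the vanishing of the drift term. The Lax--Milgram lemma gives a solution $z\in H_0^1(\Sigma)$, and $z\in L^q(\Sigma)$ because $\Sigma$ is two-dimensional.

Divide \eqref{scalar} by $m$ and move the smooth coefficients inside the derivatives. This gives
\[
\Delta z=G_0+\p_tG_1+\p_\theta G_2,\qquad |G_j|\le C\big(|f_0|+|f|+|z|\big).
\]
Reflect $z,G_0,G_1$ oddly and $G_2$ evenly across both sides of $\Sigma$. The equation then holds in the strip of triple width. Let $\chi(\theta)$ be a cutoff supported in that strip and equal to $1$ on $\Sigma$. Since
\[
\Delta(\chi z)=\chi\Delta z+2\p_\theta(\chi'z)-\chi''z,
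\]
we may apply \eqref{CZ} to $\chi z$. We obtain $z\in W_0^{1,q}(\Sigma)$ and $\|\nabla z\|_{L^q}\le C(\Lambda+\|z\|_{L^q})$. Step 1 now yields $\|z\|_{W^{1,q}}\le C\Lambda$. General data are handled by density.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:lin}}]
After subtracting $(sg_0+(1-s)g_1,\,0)$ from $V$, we may assume that $g_0=g_1=0$. Write
\[
V=a\,(\cos\theta,\sin\theta)+z\sin\theta\,(-\sin\theta,\cos\theta).
\]
Then $z=-\cN V$, so the boundary conditions say that $z\in W_0^{1,q}(\Sigma)$. The two components of $\cL V$ are
\[
E_1=(\p_t+2)a+\sin\theta\,\p_\theta z+2\cos\theta\,z,\qquad
E_2=\sin\theta\,(\p_t+1)z-\p_\theta a .
\]
Eliminating $a$, we find, in the sense of distributions,
\begin{equation}\label{key}
\sin^2\theta\,\big(\p_\theta E_1+(\p_t+2)E_2\big)=\dv(m\nabla z)+3m\,\p_tz .
\end{equation}

If $F=0$, then $z=0$ by \eqref{key} and Lemma \ref{lem:scalar}. Hence $(\p_t+2)a=0$, and $a=0$ because $e^{-2t}\notin L^q(\R)$. This proves uniqueness.

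For existence, note that
\[
\sin^2\theta\,\big(\p_\theta F_1+(\p_t+2)F_2\big)=f_0+\dv f
\]
with $f=\sin^2\theta\,(F_2,F_1)$ and $f_0=2\sin^2\theta\,F_2-\sin2\theta\,F_1$. Let $z$ be the corresponding solution from Lemma \ref{lem:scalar}, and set
\[
a(t,\theta)=\int_0^\infty e^{-2\lambda}\big(F_1-\sin\theta\,\p_\theta z-2\cos\theta\,z\big)(t-\lambda,\theta)\,d\lambda .
\]
Then $E_1=F_1$, and $a$ and $\p_ta$ are bounded in $L^q(\Sigma)$ by $C\|F\|_q$. By \eqref{key},
\[
(\p_t+2)(E_2-F_2)=0 .
\]
Pairing $E_2-F_2$ with any $\zeta\in C_c^\infty(\omega_0,\omega_1)$ gives a function of $t$ that lies in $L^q(\R)$ and is annihilated by $\p_t+2$. This function vanishes, so $E_2=F_2$. That equation also bounds $\p_\theta a$ in $L^q(\Sigma)$ by $C\|F\|_q$.
\end{proof}

\section{The Iteration Mapping}

Write the cone and the shock as
\[
x=\varphi^{-1}(y)=\kappa y+k(y),\qquad x=\phi(y)=\tau y+h(y).
\]
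Since $k'=1/(\varphi'\circ\varphi^{-1})-\kappa$, hypothesis \eqref{H1} and (N1)--(N2) give $\|k'\|_{1,q}\le C\eps$.

We look for the perturbation $V$ of the velocity and the displacement $h\in C^1(\R_+)$, with $h(0)=0$, in the complete metric space
\[
\cB=\big\{(V,h):\ \|(V,h)\|:=\|V\|_{1,q}+\|h'\|_*\le\delta\big\},
\qquad\delta=\tfrac12\min\{\tau,\delta_0\}.
\]
By \eqref{tau}, we have $\delta\le C\mu$ and $\eps\le C\alpha_0\delta$.

The map
\[
X_h(\xi,\eta)=(\xi+\ell_h,\ \eta),\qquad \ell_h=(1-s)\,h(\eta)+s\,k(\eta),
\]
sends each horizontal segment of $\Omega$ affinely onto the corresponding segment of $\Omega_\phi$. By (N2)--(N3),
\begin{equation}\label{ell}
\|\nabla\ell_h\|_*\le C\big(\|h'\|_*+\eps\big),\qquad
\|\nabla(\ell_{h^1}-\ell_{h^2})\|_*\le C\|(h^1-h^2)'\|_* .
\end{equation}
We now rewrite Problem I in terms of $V=U\circ X_h-U_0$ and $h$.

\subsection*{The equations}
By \eqref{bern}, the first equation in \eqref{eq} is
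\[
\p_xu+\p_yv+\frac vy=c^{-2}\,U\cdot(U\cdot\nabla)U .
\]
Under $X_h$, the coordinate $y$ becomes $\eta$, and the gradient in $(x,y)$ becomes $\nabla-(1+\p_\xi\ell_h)^{-1}\nabla\ell_h\,\p_\xi$. Thus \eqref{eq} takes the form
\[
\cL(U_0+V)=R(U_0+V,\nabla\ell_h)\ r\nabla(U_0+V).
\]
Here $R$ is a matrix function that is smooth near $(0,0)$, with $R(0,0)=0$ and $|\nabla R|\le C$. Subtracting the equation for $U_0$, we get $\cL V=F$, where
\begin{equation}\label{F}
F=R(U_0+V,\nabla\ell_h)\ r\nabla(U_0+V)-R(U_0,0)\ r\nabla U_0 .
\end{equation}

\subsection*{The cone}
Condition \eqref{slip} says that $u-\kappa v=k'v$. Since $\cN U_0=0$ on $\Gamma_0$, this is $\cN V=g_0$ on $\Gamma_0$, where
\begin{equation}\label{g0}
g_0=k'(\eta)\big(v_0(\kappa)+V_2\big).
\end{equation}

\subsection*{The shock}
Since $[u]\ne0$, the conditions \eqref{RH} are equivalent to $\phi'=-[v]/[u]$ and $[\rho u]=\phi'[\rho v]$. We write them as
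\[
\phi'=S(U,U^-),\qquad u-\tau v=H(U,U^-),
\]
where
\[
S=\frac{v-v^-}{u^--u},\qquad H=(S-\tau)\,v+\rho(U^-)\,\frac{u^--Sv^-}{\rho(U)} .
\]
The self-similar solution satisfies $S(\bar U,U_\infty)=\tau$ and $H(\bar U,U_\infty)=\bar u-\tau\bar v$. Put
\[
U_h^-(\xi,\eta)=U^-(\xi+h(\eta),\eta).
\]
This is defined on $\Omega$, because the shift changes the polar angle by at most $\delta<\delta_0$. On $\Gamma_1$, it is the incoming velocity at the shock. The shock conditions are therefore $\cN V=g_1$ and $h'=S(\bar U+V,U_h^-)-\tau$ on $\Gamma_1$, where
\begin{equation}\label{g1}
g_1=H(\bar U+V,U_h^-)-H(\bar U,U_\infty).
\end{equation}

\subsection*{The mapping}
Given $(V,h)\in\cB$, let $\hat V$ be the solution of \eqref{lin} with the data \eqref{F}, \eqref{g0}, and \eqref{g1}. Define $\hat h$ by
\begin{equation}\label{hhat}
\hat h'(\eta)=S(\bar U+\hat V,U_h^-)(\tau\eta,\eta)-\tau,\qquad\hat h(0)=0,
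\end{equation}
and set $\cT(V,h)=(\hat V,\hat h)$. The fixed points of $\cT$ are exactly the solutions of Problem I with $(U\circ X_h-U_0,h)\in\cB$.

\section{Proof of the Main Theorem I: The Fixed Point}

The following lemma contains all the nonlinear estimates. In particular, it shows that $\cT$ is well defined. For two elements $(V^1,h^1)$ and $(V^2,h^2)$ of $\cB$, we write $d$ for their distance and $\langle f\rangle=f^1-f^2$ for the difference of any associated quantity.

\begin{lemma}\label{lem:lip}
We have
\[
\|\langle F\rangle\|_q+\|\langle g_0\rangle\|_{1,q}+\|\langle g_1\rangle\|_{1,q}+\|\langle U_h^-\rangle\|_{1,q}\le C\mu d .
\]
At $(V,h)=(0,0)$, we have $\|F\|_q+\|g_0\|_{1,q}+\|g_1\|_{1,q}\le C\eps$.
\end{lemma}

\begin{proof}
1. {\it The interior term.} Let $R^i=R(U_0+V^i,\nabla\ell_{h^i})$. By (N1), \eqref{bg}, and \eqref{ell}, we have $|R^1|\le C\mu$ and $\|\langle R\rangle\|_*\le Cd$. Moreover,
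\[
\langle F\rangle=R^1\,r\nabla\langle V\rangle+\langle R\rangle\,r\nabla U_0+\langle R\rangle\,r\nabla V^2 .
\]
Since $|r\nabla U_0|\le C\mu$ and $\|r\nabla V^2\|_q\le C\mu$, each term is bounded in $\|\cdot\|_q$ by $C\mu d$. At $(0,0)$ we have $|F|\le C\mu|\nabla\ell_0|$, and so $\|F\|_q\le C\eps$.

2. {\it The cone.} Both bounds for $g_0$ follow from $\|k'\|_{1,q}\le C\eps\le C\mu$ and (N1)--(N2).

3. {\it The incoming flow.} By \eqref{H2} and (N2), $\|U_h^--U_\infty\|_{1,q}\le C\eps$. Also,
\[
\langle U_h^-\rangle=\frac{\langle h\rangle}{\eta}\int_0^1\eta\,(\p_xU^-)\big(\xi+h^2+\lambda\langle h\rangle,\eta\big)\,d\lambda .
\]
By \eqref{H2}, the integral and $r$ times its gradient are bounded pointwise by $C\eps$. By (N2)--(N3), $\|\langle h\rangle/\eta\|_{1,q}\le Cd$. Hence
\[
\|\langle U^-_h\rangle\|_{1,q}\le C\eps d\le C\mu d .
\]

4. {\it The shock.} The arguments of $H$ lie in a convex set of the form $\{|U|\le C\mu,\ |U^--U_\infty|\le C\eps\}$. Since $\gamma\le2$, we have $\mu\le\nu$, and so $C\eps\le\nu/4$ if $\alpha_0$ is small. By \eqref{bern}, $\rho^-:=\rho(U^-)$ then lies in $[\mu/C,C\mu]$. Using $\gamma\le2$ again, we obtain
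\[
\Big|\frac{\p\rho^-}{\p U^-}\Big|\le C(\rho^-)^{2-\gamma}\le C,\qquad
\Big|\frac{\p^2\rho^-}{\p(U^-)^2}\Big|\le C+C(\rho^-)^{3-2\gamma}\le\frac C\mu .
\]
The functions $S$ and $(u^--Sv^-)/\rho(U)$ have bounded derivatives up to second order on this set. The factors $S-\tau$, $v$, and $\rho^-$ in $H$ are all $O(\mu)$. Therefore
\[
|\p_UH|\le C\mu,\qquad|\p_{U^-}H|+|\p_U^2H|+|\p_U\p_{U^-}H|\le C,\qquad|\p^2_{U^-}H|\le C/\mu .
\]
By the mean value theorem and the chain rule,
\begin{align*}
|\langle g_1\rangle|&\le C\mu|\langle V\rangle|+C|\langle U_h^-\rangle|,\\
|\nabla\langle g_1\rangle|&\le C\mu|\nabla\langle V\rangle|+C|\nabla\langle U_h^-\rangle|
+C\big(|\langle V\rangle|+\mu^{-1}|\langle U^-_h\rangle|\big)\big(|\nabla V^2|+|\nabla U^-_{h^2}|\big).
\end{align*}
Since $\|r\nabla V^2\|_q+\|r\nabla U^-_{h^2}\|_q\le C\mu$, (N1) and Step 3 give
\[
\|\langle g_1\rangle\|_{1,q}\le C\mu\|\langle V\rangle\|_{1,q}+C\|\langle U^-_h\rangle\|_{1,q}\le C\mu d .
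\]
The same computation for the two pairs $(\bar U,U^-)$ and $(\bar U,U_\infty)$ gives $\|g_1\|_{1,q}\le C\eps$ at $(0,0)$.
\end{proof}

\begin{proposition}\label{prop:fix}
Problem {\rm I} has exactly one solution with $(U\circ X_h-U_0,h)\in\cB$. It satisfies
\[
\|U\circ X_h-U_0\|_{1,q}+\|\phi'-\tau\|_*\le C_1\eps
\]
for a constant $C_1=C_1(q,\gamma,b)\ge1$, and it has the properties in the last sentence of Theorem {\rm\ref{thm}}.
\end{proposition}

\begin{proof}
Proposition \ref{prop:lin} and Lemma \ref{lem:lip} give $\|\langle\hat V\rangle\|_{1,q}\le C\mu d$, and $\|\hat V\|_{1,q}\le C\eps$ at $(0,0)$. In particular, $|\hat V|\le C\mu$ for all $(V,h)\in\cB$, so $S$ is Lipschitz on the range of its arguments in \eqref{hhat}. By (N1),
\[
\|\langle\hat h'\rangle\|_*\le C\big(\|\langle\hat V\rangle\|_{1,q}+\|\langle U^-_h\rangle\|_{1,q}\big)\le C\mu d ,
\]
and likewise $\|\hat h'\|_*\le C\eps$ at $(0,0)$. Thus $\cT$ has Lipschitz constant $C\mu$, and $\|\cT(0,0)\|\le C\eps$.

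Choose $\nu_0$ so that $C\mu\le1/2$, and $\alpha_0$ so that $C\eps\le\delta/2$. Then $\cT$ is a contraction of $\cB$ into itself, and its unique fixed point has norm at most $2C\eps$.

Behind the shock, $|U|\le C\mu$ and $c\ge1/C$. Ahead of it, $|U^-|\ge1/2$ and $c^2\le2\nu$. So the shock is transonic, and the density increases across it. Finally, \eqref{hhat} and (N1) show that $h'(y)\to0$ as $y\to0$ and as $y\to\infty$.
\end{proof}

\section{Proof of the Main Theorem II: Change of Coordinates}

It remains to replace $X_h$ by the inverses of \eqref{Pi1} and \eqref{Pi2}. Call a $C^1$ diffeomorphism $Y:\Omega\to\Omega_\phi$ a {\it chart} if it tends to $0$ at the origin and
\[
e(Y):=\|DY-I\|_*\le1/2,
\]
where matrices carry the operator norm. Since $\Omega$ is convex, a chart is bi-Lipschitz with constant $2$.

\begin{lemma}\label{lem:chart}
For any two charts $X$ and $Y$, and any $U$ on $\Omega_\phi$,
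\[
\|U\circ Y-U_0\|_{1,q}\le C\big(\|U\circ X-U_0\|_{1,q}+e(X)+e(Y)\big).
\]
\end{lemma}

\begin{proof}
The map $Z=X^{-1}\circ Y$ is a bi-Lipschitz map of $\Omega$ onto itself that fixes the origin. Since $|DZ-I|\le2|DY-(DX)\circ Z|$, (N2) gives $\|DZ-I\|_*\le C(e(X)+e(Y))$. Write
\[
U\circ Y-U_0=(U\circ X-U_0)\circ Z+(U_0\circ Z-U_0).
\]
The first term is controlled by (N2). For the second, note that the segment from $P$ to $Z(P)$ stays in $\Omega$, where $r\le C\eta$, and hence stays at distance at least $|P|/C$ from the origin. So \eqref{bg} gives
\[
|U_0\circ Z-U_0|+r|\nabla(U_0\circ Z-U_0)|\le C\Big(\frac{|Z-\mathrm{id}|}{r}+|DZ-I|\Big),
\]
and (N3) completes the proof.
\end{proof}

\begin{lemma}\label{lem:three}
Let $\eps\le\lambda\le\tau/2$, and suppose that $\|\phi'-\tau\|_*\le\lambda$ or $\|\dot\psi-\tau\|_*\le\lambda$. Then both norms are at most $C\lambda$. Moreover, each of $X_h$, $\Pi_{\phi,\varphi}^{-1}$, and $\Pi_{\psi,\varphi}^{-1}$ is a chart $Y$ with $e(Y)\le C\lambda$.
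\end{lemma}

\begin{proof}
In either case, \eqref{psi} gives $dy/d\eta=1+O(\mu)$ along the shock. Hence $\phi$ and $\psi$ determine each other, and both have slopes in $[\tau/3,2\tau]$. Consequently the measures $dx/x$, $dy/y$, and $d\eta/\eta$ on the shock are comparable, uniformly in $\nu$. Differentiating \eqref{psi}, we obtain
\[
(1-\varphi'\phi')(\dot\psi-\tau)=(\phi'-\tau)+\tau\phi'\,(\varphi'-1/\kappa).
\]
Together with \eqref{H1}, this proves the first assertion. The assertion about $X_h$ then follows from \eqref{ell}.

Extend $\phi,\psi,\varphi$ to negative arguments linearly, with slopes $\tau,\tau,1/\kappa$. Formulas \eqref{Pi1} and \eqref{Pi2} define $\Pi_{\phi,\varphi}$ and $\Pi_{\psi,\varphi}^{-1}$ explicitly on $\R^2$, and
\begin{align*}
|D\Pi_{\phi,\varphi}-I|&\le C\big(|\phi'(y)-\tau|+|\varphi'(x)-1/\kappa|\big),\\
|D\Pi_{\psi,\varphi}^{-1}-I|&\le C\big(|\dot\psi(\eta)-\tau|+|\varphi'(x)-1/\kappa|\big).
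\end{align*}
Both maps fix the origin and differ from the identity by a map with Lipschitz constant at most $C\lambda\le C\mu$. They are therefore bi-Lipschitz homeomorphisms of $\R^2$.

By construction, they match $\Gamma_1$ with the shock and $\Gamma_0$ with the cone. Being close to the identity, they match $\Omega$ with $\Omega_\phi$. These two domains lie in the first quadrant, so the maps are $C^1$ between them. By (N2), the right-hand sides above are bounded by $C\lambda$ in $\|\cdot\|_*$ on either domain.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm}}]
Take the solution from Proposition \ref{prop:fix}. For small $\alpha_0$, Lemma \ref{lem:three} applies with $\lambda=C_1\eps$. Lemma \ref{lem:chart}, with $X=X_h$, then gives \eqref{E1} and \eqref{E2} with a constant $M=M(q,\gamma,b)\ge1$.

Conversely, let a solution satisfy \eqref{E1} or \eqref{E2}. For small $\alpha_0$, Lemma \ref{lem:three} applies with $\lambda=M\eps$. Lemma \ref{lem:chart}, with $Y=X_h$, gives
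\[
\|U\circ X_h-U_0\|_{1,q}+\|h'\|_*\le CM\eps\le\delta,
\]
after a last decrease of $\alpha_0$. By Proposition \ref{prop:fix}, this is the solution already constructed.
\end{proof}

\end{document}
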